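\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,hmargin=2.5cm,vmargin=2.5cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\QQ}{\mathbb Q}
\newcommand{\Ff}{\mathfrak F}
\newcommand{\Bf}{\mathfrak B}
\newcommand{\Cf}{\mathfrak C}
\newcommand{\Df}{\mathfrak D}
\newcommand{\tF}{\widetilde{\mathfrak F}}
\newcommand{\xx}{\mathbf x}
\newcommand{\zz}{\mathbf z}
\newcommand{\ttt}{\mathbf t}
\newcommand{\aaa}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\cc}{\mathbf c}
\DeclareMathOperator{\id}{id}
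\DeclareMathOperator{\word}{word}
\DeclareMathOperator{\mon}{mon}
\DeclareMathOperator{\PD}{PD}
\DeclareMathOperator{\DPD}{DPD}

\title[Pipe dreams for the classical groups via divided differences]{Pipe dreams for the classical groups\\ via divided differences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
E.\,Smirnov and A.\,Tutubalina expressed the Schubert polynomials of types $B$, $C$, and $D$, both single and double, as sums over pipe dreams. We derive their formulas directly from the divided difference equations. The proof moves the variables to zero by simple reflections, and every reflection contributes one box of the diagram. It uses neither insertion algorithms nor the Yang--Baxter equation.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Schubert polynomials and pipe dreams}
The Schubert classes of a flag variety are related to each other by the divided difference operators of I.\,N.\,Bernstein, I.\,M.\,Gelfand and S.\,I.\,Gelfand~\cite{BGG} and of M.\,Demazure~\cite{Demazure}. For the general linear group, A.\,Lascoux and M.-P.\,Sch\"utzenberger~\cite{LS} lifted these classes to polynomials obeying the same relations. The monomials of these \emph{Schubert polynomials} are enumerated by \emph{pipe dreams}; see \cite{BJS,FS,BergeronBilley,FKA}.

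\subsection{The other classical groups}
In types $B$, $C$, and $D$, Schubert polynomials were introduced by S.\,Billey and M.\,Haiman~\cite{BH}. Their double versions are due to T.\,Ikeda, L.\,Mihalcea, and H.\,Naruse~\cite{IMN}. The main theorem of E.\,Smirnov and A.\,Tutubalina~\cite[Sec.~3]{ST} presents each of these polynomials as a sum over pipe dreams drawn on a staircase and a chain of hooks, called $\Gamma$-blocks.

The proof in~\cite{ST} matches pipe dreams, type by type, with the terms of a formula from~\cite[Thms~3A,~4A]{BH}. The real difficulty lies in that formula, whose original proof relies on analogues of the Edelman--Greene correspondence. The double case requires in addition the Cauchy formula from~\cite{IMN}.

The shortest earlier route that we know goes through the nilCoxeter algebra. It was developed by S.\,Fomin and An.\,Kirillov~\cite{FKB} and by T.\,K.\,Lam~\cite{Lam}, and is carried out for all three types by An.\,Kirillov and H.\,Naruse~\cite[Sec.~3--5]{KN}. There one starts with the generating function of pipe dreams and proves, by repeated use of Yang--Baxter relations, that the factors corresponding to $\Gamma$-blocks commute. It follows that the coefficients are supersymmetric and hence lie in the required ring. Finally one verifies the divided difference equations, using the type $A$ theory.

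\subsection{Our results}
We give a proof in which none of these steps is needed. By the definition of a divided difference $\partial_i$, the value of a function $f$ at a point equals the value of $f+y\,\partial_if$ at the reflected point, where $y$ is the value of the simple root. We apply this rule along a path leading to the origin.

A Schubert polynomial of rank $n$ does not depend on its $n$-th coordinate $z_n$. To remove a variable $z_i$, we push it to the $n$-th place; this produces a row of the staircase. To remove a variable $x_j$, we write $-x_j$ in the $n$-th place, bring it to the front, change its sign, and push it back; this produces a $\Gamma$-block. That is the whole proof of the main formula (Theorem~\ref{thm:main}). The double version (Theorem~\ref{thm:double}) and the Billey--Haiman formula (Corollary~\ref{cor:BH}) follow.

The argument applies to any solution of the defining equations. Since the existence of a solution is usually obtained together with an explicit formula, we do not quote it, but prove it separately by counting dimensions (Theorems~\ref{thm:exist} and~\ref{thm:existdouble}). We use only textbook facts about Coxeter groups and divided differences, and Euler's identity for partitions. The results of~\cite{ST} on bottom pipe dreams and on Grassmannian permutations are not considered here.

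\subsection{Related work}
The closest predecessor of our method is the type $A$ paper of P.\,Nadeau, H.\,Spink, and V.\,Tewari~\cite{NST}. They recover a Schubert polynomial from its divided differences by a telescoping identity, and prove existence by counting Lehmer codes. We owe both ideas to them. The reflection rule itself is the standard recursion for restrictions of Schubert classes to fixed points, which underlies the formula of Andersen--Jantzen--Soergel and Billey~\cite{AJS,Billey}. The description of double polynomials as a dual basis goes back to B.\,Kostant and S.\,Kumar~\cite{KK} and, in type $A$, to the Newton interpolation formula of Lascoux and Sch\"utzenberger (see~\cite[Ch.~VI]{Macdonald}). The products that we call $A_i(y)$ and $\Gamma(y)$ are those of~\cite{FS,FKB,Lam,KN}. Our contribution is the path of Proposition~\ref{prop:hook}, and the resulting treatment of the types $B$, $C$, and $D$.

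\subsection{Structure of the paper}
Sec.~\ref{sec:prelim} contains the definitions. The pipe dream formulas are proved in Sec.~\ref{sec:main}. In Sec.~\ref{sec:exist} we show that Schubert polynomials exist.

\section{Preliminaries}\label{sec:prelim}

\subsection{Weyl groups of the classical types}
Fix one of the types $B$, $C$, $D$. In types $B$ and $C$, let $W$ be the group of signed permutations with finite support. Its Coxeter generators are the sign change $s_0$ of the first entry and the transpositions $s_1,s_2,\dots$. In type $D$, let $W$ be the subgroup with Coxeter generators $s_{\hat1}=s_0s_1s_0$ and $s_1,s_2,\dots$.

The indices of the generators are called \emph{letters}, and the letters $1,2,\dots$ are called \emph{ordinary}. In inequalities, $\hat1$ counts as $1$. We write $\ell(w)$ for the length of $w$, and call $i$ a \emph{descent} of $w$ if $\ell(ws_i)<\ell(w)$. Let $W_n$ be generated by the $s_i$ with $i<n$; here $n\ge1$, and $n\geq2$ in type $D$. Reduced words of elements of $W_n$ contain only letters less than $n$.

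\subsection{Schubert polynomials for the classical groups}
Let $R=\QQ[z_1,z_2,\dots,p_1,p_3,\dots]$, where $p_r=x_1^r+x_2^r+\cdots$ has degree $r$. For $f\in R$, we denote by $f(0)$ its constant term and by $f^{[k]}$ the result of setting $x_j=0$ for $j>k$. The truncations $f^{[k]}$ determine $f$.

The group $W$ acts on $R$. For ordinary $i$, the generator $s_i$ swaps $z_i$ and $z_{i+1}$, while
\begin{align*}
(s_0f)(z_1,z_2,\dots;\xx)&=f(-z_1,z_2,\dots;z_1,\xx),\\
(s_{\hat1}f)(z_1,z_2,z_3,\dots;\xx)&=f(-z_2,-z_1,z_3,\dots;z_1,z_2,\xx).
\end{align*}
Put $\kappa=1$ in type $B$ and $\kappa=2$ in type $C$. The simple roots and divided differences are
\[
\alpha_i=z_i-z_{i+1}\quad(i\text{ ordinary}),\qquad \alpha_0=-\kappa z_1,\qquad \alpha_{\hat1}=-z_1-z_2,\qquad \partial_if=\frac{f-s_if}{\alpha_i}.
\]
For a word $\aaa=(a_1,\dots,a_l)$ we set $\partial_\aaa=\partial_{a_1}\cdots\partial_{a_l}$.

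For $N\geq2$, the elements $q_r=2p_r+z_1^r+\dots+z_N^r$ with $r$ odd are fixed by all $s_i$ with $i<N$. So these $s_i$ and $\partial_i$ act on $R=\QQ[\zz]\otimes\QQ[q_1,q_3,\dots]$ through the first factor, and their classical properties~\cite{BGG,Demazure} carry over to $R$. Namely, $\partial_i$ preserves $R$ and lowers the degree by one; $\partial_\aaa=0$ if $\aaa$ is not reduced; and for a reduced word $\aaa$ of $u$, the operator $\partial_u=\partial_\aaa$ depends only on $u$.

\begin{definition}\label{def:schub}
\emph{Schubert polynomials} are elements $\Ff_w\in R$, $w\in W$, such that $\Ff_{\id}=1$, $\Ff_w(0)=0$ for $w\ne\id$, and for every letter $i$
\begin{equation}\label{eq:def}
\partial_i\Ff_w=\begin{cases}\Ff_{ws_i}&\text{if }\ell(ws_i)<\ell(w),\\0&\text{otherwise.}\end{cases}
\end{equation}
According to the type, they are also denoted by $\Bf_w$, $\Cf_w$, or $\Df_w$.
\end{definition}

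The definition in~\cite{ST} asks for homogeneity, which together with~\eqref{eq:def} implies our condition on constant terms. If $s(w)$ is the number of negative entries of $w$, then the elements $2^{-s(w)}\Cf_w$ solve the equations of type $B$, so our normalization of $\Bf_w$ is the usual one.

Iterating~\eqref{eq:def}, we get $\partial_\aaa\Ff_w=\Ff_v$ if $w=vs_{a_1}\cdots s_{a_l}$ with $\ell(w)=\ell(v)+l$, and $\partial_\aaa\Ff_w=0$ if there is no such $v$. In particular,
\begin{equation}\label{eq:ct}
(\partial_\aaa\Ff_w)(0)=\begin{cases}1&\text{if $\aaa$ is a reduced word for $w$},\\0&\text{otherwise.}\end{cases}
\end{equation}

\subsection{Pipe dreams}
Fix $n$ and $k\ge0$. The \emph{base} is a sequence of boxes, each carrying a letter and a variable. It begins with $k$ \emph{$\Gamma$-blocks}, whose variables are $x_k,\dots,x_1$, in this order. The letters of each $\Gamma$-block are
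\[
\begin{array}{ll}
n-1,\dots,1,\,0,\,1,\dots,n-1&\text{in type }B,\\
n-1,\dots,1,\,0,\,0,\,1,\dots,n-1&\text{in type }C,\\
n-1,\dots,2,\,\hat1,\,1,\,2,\dots,n-1&\text{in type }D.
\end{array}
\]
They are followed by the rows $1,\dots,n-1$ of the \emph{staircase}. The $i$-th row has the variable $z_i$ and the letters $n-1,\dots,i$.

\begin{definition}
A \emph{pipe dream} is a subset $D$ of the base. We denote by $\word(D)$ the sequence of its letters and by $\mon(D)$ the product of its variables. The set $\PD_n^k(w)$ of \emph{reduced pipe dreams of shape $w$} consists of all $D$ such that $\word(D)$ is a reduced word for $w$.
\end{definition}

These are the $b$-, $c$-, and $d$-signed pipe dreams of~\cite[Sec.~3.1--3.3]{ST}, with the boxes listed in reading order. A chosen box is drawn there as a cross or, if its letter is $0$, as an elbow with a faucet. In type $D$, the two boxes $\hat1,1$ of a block are drawn as one corner box. Their subsets $\varnothing$, $\{1\}$, $\{\hat1\}$, $\{\hat1,1\}$ are its four possible fillings: an elbow, a cross, a cross with a faucet, and an elbow with two faucets. As $s_1$ and $s_{\hat1}$ commute, the order of these two boxes is immaterial.

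\begin{example}
In type $B$ with $n=k=2$, the base has the letters $1,0,1;\ 1,0,1;\ 1$. The word $(1,0)$ occurs in it four times, with the monomials $x_2^2$, $x_1x_2$, $x_1x_2$, $x_1^2$. Their sum is the truncation of $\Bf_{s_1s_0}=p_1^2$.
\end{example}

\section{Proof of the pipe dream formulas in the types $B$, $C$, and $D$}\label{sec:main}

\subsection{The reflection rule}
Let $M_n$ be the space of all $f\in R$ such that $\partial_i\partial_\aaa f=0$ for all $i\ge n$ and all words $\aaa$, including the empty one. It is stable under divided differences, and by~\eqref{eq:def} it contains $\Ff_w$ for $w\in W_n$. An element of $M_n$ is symmetric in $z_n,z_{n+1},\dots$ and involves only finitely many of these variables. Hence it involves none of them.

For $f\in M_n$, we write $f(c_1,\dots,c_n\mid X)$ for the value of $f$ when $z_i=c_i$ and $\xx$ is the finite list $X$, padded with zeros. Here and below, all coordinates are rational numbers. This value does not change if we
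\begin{itemize}
\item replace $c_n$ by any other number;
\item delete from $X$ a zero or a pair $y,-y$ (since only odd power sums occur).
\end{itemize}
For a number $y$, consider the operator $h_i(y)=1+y\,\partial_i$. It preserves $M_n$.

\begin{lemma}\label{lem:rule}
For $f\in M_n$ we have
\begin{align}
f(\dots,y,y',\dots\mid X)&=\bigl(h_i(y-y')f\bigr)(\dots,y',y,\dots\mid X),\label{eq:swap}\\
f(y,\dots\mid X)&=\bigl(h_0(-\kappa y)f\bigr)(-y,\dots\mid y,X)&&\text{in types $B$, $C$},\label{eq:flip}\\
f(y,y',\dots\mid X)&=\bigl(h_{\hat1}(-y-y')f\bigr)(-y',-y,\dots\mid y,y',X)&&\text{in type $D$}.\label{eq:flipD}
\end{align}
In~\eqref{eq:swap}, the displayed coordinates occupy the places $i$ and $i+1\le n$.
\end{lemma}

\begin{proof}
Since $s_i\alpha_i=-\alpha_i$, the element $\partial_if$ is fixed by $s_i$. So $f=s_if+\alpha_i\cdot s_i(\partial_if)$. Evaluate both sides at the given point.
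\end{proof}

\subsection{The staircase}
Put $A_i(y)=h_{n-1}(y)\cdots h_i(y)$ for $1\le i\le n$, so that $A_n(y)=1$.

\begin{proposition}\label{prop:row}
For $f\in M_n$ and $1\le i\le n$ we have
\[
f(c_1,\dots,c_{i-1},y,0,\dots,0\mid X)=\bigl(A_i(y)f\bigr)(c_1,\dots,c_{i-1},0,0,\dots,0\mid X).
\]
\end{proposition}

\begin{proof}
Move $y$ to the right past the zeros. By~\eqref{eq:swap}, this applies $h_i(y),\dots,h_{n-1}(y)$ to $f$, one after another. Once $y$ is in the $n$-th place, replace it by $0$.
\end{proof}

Removing $z_{n-1},\dots,z_1$ in turn, we obtain
\begin{equation}\label{eq:stair}
f(z_1,\dots,z_{n-1},0\mid X)=\bigl(A_1(z_1)\cdots A_{n-1}(z_{n-1})f\bigr)(0,\dots,0\mid X).
\end{equation}
In such formulas the arguments of the operators are numbers, so the $\partial_i$ do not act on them.

\subsection{The $\Gamma$-blocks}
Let $\Gamma(y)$ be the product of the $h_a(y)$ over the letters $a$ of a $\Gamma$-block. Since $\partial_0^2=0$, we have $h_0(y)^2=h_0(2y)$, and thus
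\[
\Gamma(y)=\begin{cases}
A_1(y)\,h_0(\kappa y)\,h_1(y)\cdots h_{n-1}(y)&\text{in types $B$, $C$},\\
A_2(y)\,h_{\hat1}(y)\,h_1(y)\cdots h_{n-1}(y)&\text{in type $D$}.
\end{cases}
\]

\begin{proposition}\label{prop:hook}
For $f\in M_n$ we have $f(0,\dots,0\mid y,X)=\bigl(\Gamma(y)f\bigr)(0,\dots,0\mid X)$.
\end{proposition}

\begin{proof}
Write $-y$ in the $n$-th place and move it to the front. By~\eqref{eq:swap},
\[
f(0,\dots,0\mid y,X)=g(-y,0,\dots,0\mid y,X),\qquad\text{where } g=h_1(y)\cdots h_{n-1}(y)f.
\]
Now apply~\eqref{eq:flip} or~\eqref{eq:flipD}. This adds $-y$ (and, in type $D$, a zero) to the list, where it cancels $y$. So our value equals
\[
\bigl(h_0(\kappa y)g\bigr)(y,0,\dots,0\mid X)\qquad\text{or}\qquad\bigl(h_{\hat1}(y)g\bigr)(0,y,0,\dots,0\mid X),
\]
respectively. Finish by Proposition~\ref{prop:row}, with $i=1$ or $i=2$.
\end{proof}

\begin{example}
In type $D$ with $n=3$, the path leading from $(0,0,0\mid y)$ to the origin is
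\[
(0,0,-y\mid y)\xrightarrow{\,2\,}(0,-y,0\mid y)\xrightarrow{\,1\,}(-y,0,0\mid y)\xrightarrow{\,\hat1\,}(0,y,0\mid\varnothing)\xrightarrow{\,2\,}(0,0,y\mid\varnothing).
\]
At every step the root takes the value $y$, and $\Gamma(y)=h_2(y)h_{\hat1}(y)h_1(y)h_2(y)$.
\end{example}

\subsection{The main theorem}
Let $f\in M_n$. Apply~\eqref{eq:stair}, and then remove $x_1,\dots,x_k$ by Proposition~\ref{prop:hook}:
\begin{equation}\label{eq:product}
f^{[k]}(\zz,\xx)=\bigl(\Gamma(x_k)\cdots\Gamma(x_1)\,A_1(z_1)\cdots A_{n-1}(z_{n-1})f\bigr)(0).
\end{equation}
This product has one factor $1+y\,\partial_a$ for each box of the base, where $a$ is the letter of the box and $y$ is its variable. Multiplying out, we get
\begin{equation}\label{eq:taylor}
f^{[k]}(\zz,\xx)=\sum_D\mon(D)\cdot(\partial_{\word(D)}f)(0),
\end{equation}
with $D$ running over all subsets of the base. This holds at every rational point, so it is an identity of polynomials.

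\begin{theorem}[{\cite[Sec.~3.1--3.4]{ST}}]\label{thm:main}
In each of the types $B$, $C$, and $D$, for all $w\in W_n$ and $k\ge0$ we have
\[
\Ff_w^{[k]}(\zz,\xx)=\sum_{D\in\PD_n^k(w)}\mon(D).
\]
Consequently, $\Ff_w$ is the sum of $\mon(D)$ over $\bigcup_k\PD_n^k(w)$, that is, over the reduced pipe dreams of shape $w$ with infinitely many $\Gamma$-blocks.
\end{theorem}

\begin{proof}
Put $f=\Ff_w$ in~\eqref{eq:taylor} and use~\eqref{eq:ct}.
\end{proof}

\subsection{The Billey--Haiman formula}
The statements in~\cite{ST} also identify this sum with a sum over admissible sequences. Let us recover that form as well.

A \emph{peak} of a word $\aaa=(a_1,\dots,a_l)$ is an index $i$ with $a_{i-1}<a_i>a_{i+1}$. A sequence $j_1\ge\dots\ge j_l\geq1$ is \emph{$x$-admissible} for $\aaa$ if $j_{i-1}=j_i=j_{i+1}$ never holds at a peak $i$. Let $d(j)$ be the number of its distinct terms. A sequence $1\le m_1\le\dots\le m_r$ is \emph{$z$-admissible} for a word $\bb=(b_1,\dots,b_r)$ in ordinary letters if $m_i\le b_i$ for all $i$, and $m_i=m_{i+1}$ implies $b_i>b_{i+1}$. Let $o(\aaa)$ count the letters $0$ in type $B$ and the letters $1,\hat1$ in type $D$; in type $C$, put $o(\aaa)=0$.

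\begin{corollary}[{\cite[Thms~3A,~4A]{BH}}]\label{cor:BH}
For $w\in W_n$ we have
\[
\Ff_w^{[k]}(\zz,\xx)=\sum 2^{d(j)-o(\aaa)}\,x_{j_1}\cdots x_{j_l}\,z_{m_1}\cdots z_{m_r}.
\]
The sum is over all pairs $(\aaa,\bb)$ such that $\aaa\bb$ is a reduced word for $w$ and $\bb$ has only ordinary letters, and over all admissible sequences $j$ and $m$ for them with terms $j_i\le k$. In type $B$, we have $o(\aaa)=s(w)$.
\end{corollary}

\begin{proof}
Recording the letters and the rows of the chosen boxes identifies subsets of the staircase with pairs $(\bb,m)$. So by~\eqref{eq:product} and~\eqref{eq:ct} it suffices to check that
\[
\Gamma(y)=1+\sum_\cc2^{1-o(\cc)}\,y^{|\cc|}\,\partial_\cc,
\]
where $\cc$ runs over nonempty reduced words without peaks in letters less than $n$, and $|\cc|$ is the length of $\cc$. Subwords of a $\Gamma$-block have no peaks. Conversely, such a word $\cc$ strictly decreases to its minimum and then strictly increases. The minimum is one letter or, in type $D$, the pair $1,\hat1$ in either order. Its position in the block determines the positions of all other letters. There are two positions if $o(\cc)=0$ and one if $o(\cc)=1$. If $o(\cc)=2$, the term $\partial_{\hat1}\partial_1=\frac12(\partial_{\hat1}\partial_1+\partial_1\partial_{\hat1})$ is shared equally between the two orders.
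\end{proof}

\subsection{Double Schubert polynomials}
Adjoin variables $t_1,t_2,\dots$ of degree one, fixed by the $s_i$. Define the operators $s_i^t$ and $\delta_i$ on $R[\ttt]$ in the same way as $s_i$ and $\partial_i$, but with $-\ttt$ in the role of $\zz$. Thus $\delta_if=-(f-s_i^tf)/\alpha_i(\ttt)$, and $s_i^t$ commutes with all $s_j$ and $\partial_j$.

\begin{definition}[{\cite[Thm~1.1]{IMN}}]
\emph{Double Schubert polynomials} are elements $\tF_w\in R[\ttt]$ that satisfy the conditions of Definition~\ref{def:schub} and, for every letter $i$, the equations
\begin{equation}\label{eq:left}
\delta_i\tF_w=\begin{cases}\tF_{s_iw}&\text{if }\ell(s_iw)<\ell(w),\\0&\text{otherwise.}\end{cases}
\end{equation}
\end{definition}

The \emph{double base} is obtained by placing an \emph{upper staircase} in front of the base. It has a box in row $i$ and column $j$ whenever $i,j\geq1$ and $i+j\le n$, with the letter $i+j-1$ and the variable $-t_j$. We read its columns from right to left, each from top to bottom. In~\cite{ST} it is read by rows. This makes no difference: the two orders disagree only on pairs of boxes $(i,j)$, $(i',j')$ with $i<i'$ and $j<j'$, and the corresponding generators commute. Let $\DPD_n^k(w)$ be the set of subsets of the double base whose word is a reduced word for $w$.

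\begin{theorem}[{\cite[Sec.~3.6]{ST}}]\label{thm:double}
For all $w\in W_n$ and $k\ge0$ we have
\[
\tF_w^{[k]}(\zz,\xx,\ttt)=\sum_{D\in\DPD_n^k(w)}\mon(D).
\]
\end{theorem}

\begin{proof}
Let $g_v(\ttt)$ be the value of $\tF_v$ at $\zz=\xx=0$. Applying~\eqref{eq:taylor} to $\tF_w$ for each fixed value of $\ttt$, we get
\[
\tF_w^{[k]}=\sum_{v\in W_n}g_v(\ttt)\sum_{D\in\PD_n^k(v^{-1}w)}\mon(D),
\]
where $v$ is subject to $\ell(v)+\ell(v^{-1}w)=\ell(w)$.

For ordinary $i$, the $g_v$ satisfy~\eqref{eq:left}, and $\delta_i$ is the usual divided difference in the variables $-t_j$. So the span of the $g_v$ with $v\in W_n$ is stable under these $\delta_i$, and its elements do not involve $t_n,t_{n+1},\dots$. Nothing else was used in the proof of~\eqref{eq:stair}. Hence
\[
g_v(\ttt)=\sum_E\mon(E)|_{\zz=-\ttt}\cdot(\delta_{\word(E)}g_v)(0),
\]
where $E$ runs over the subsets of the original staircase. By~\eqref{eq:left}, the last factor is $1$ if the reverse of $\word(E)$ is a reduced word for $v$, and $0$ otherwise. Transposing $E$ into the upper staircase reverses its word and replaces $z_j$ by $-t_j$. So $g_v$ is the sum of monomials over the subsets of the upper staircase whose word is a reduced word for $v$, and the theorem follows.
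\end{proof}

\section{Existence of Schubert polynomials}\label{sec:exist}

Theorems~\ref{thm:main} and~\ref{thm:double} show that the defining equations have at most one solution. It remains to see that they have one. We write $[P]$ for $1$ if the statement $P$ is true, and for $0$ if it is false.

\subsection{Single polynomials}
For $u\in W$, let $L_i(u)=\#\{j>i\mid u(j)<u(i)\}$, where $i\geq 1$, and let $N(u)$ be the set of absolute values of the negative entries of $u$. Define a partition $\mu(u)$ with distinct parts. Its parts are the elements of $N(u)$ in types $B$ and $C$, and the nonzero numbers $a-1$ with $a\in N(u)$ in type $D$. It determines $N(u)$, because in type $D$ this set has even size. So $u$ is determined by the $L_i(u)$ and $\mu(u)$. By~\cite[Sec.~8.1,~8.2]{BB},
\begin{equation}\label{eq:length}
\ell(u)=\sum_iL_i(u)+|\mu(u)|,
\end{equation}
and an ordinary letter $i$ is a descent of $u$ if and only if $u(i)>u(i+1)$.

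\begin{proposition}\label{prop:dual}
Let $R_d$ be the component of $R$ of degree $d$.
\begin{enumerate}
\item If $f\in R_d$ and $\partial_uf=0$ for all $u$ of length $d$, then $f=0$.
\item For each $w$ of length $d$, there is $f_w\in R_d$ with $\partial_uf_w=[u=w]$ for all $u$ of length $d$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) This is clear for $d=0$. For $d>0$, all $\partial_if$ vanish by induction. Then $f\in M_2$, and~\eqref{eq:taylor} gives $f^{[k]}=f(0)=0$ for all $k$.

(2) Choose $m\ge1$ such that $w$ has no descents greater than $m$. Let $U$ be the set of elements of length $d$ with this property, and let $V=R_d\cap\QQ[z_1,\dots,z_m,p_1,p_3,\dots]$. If $u\notin U$ has length $d$, then $\partial_u=\partial_{us_i}\partial_i$ for some $i>m$, so $\partial_uV=0$. By~(1), the map
\[
V\to\QQ^U,\qquad f\mapsto(\partial_uf)_{u\in U},
\]
is injective. For $u\in U$, we have $L_i(u)=0$ whenever $i>m$. So by~\eqref{eq:length}, $|U|$ is at most the coefficient of $q^d$ in
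\[
\frac1{(1-q)^m}\prod_{r\ge1}(1+q^r)=\frac1{(1-q)^m}\prod_{r\text{ odd}}\frac1{1-q^r}.
\]
The equality here is Euler's identity, and the coefficient of $q^d$ on the right is $\dim V$. Hence the map is bijective. Take for $f_w$ the preimage of the basis vector corresponding to $w$.
\end{proof}

\begin{theorem}[{\cite{BH}}]\label{thm:exist}
Schubert polynomials exist, are homogeneous, and form a basis of $R$.
\end{theorem}

\begin{proof}
Put $\Ff_w=f_w$; then $\Ff_{\id}=1$. For $u$ of length $\ell(w)-1$ we have $\partial_u(\partial_if_w)=[us_i=w]$. By Proposition~\ref{prop:dual}(1), this implies~\eqref{eq:def}. The $f_w$ are independent by their defining property. For $f\in R_d$, only finitely many of the numbers $\partial_uf$ with $\ell(u)=d$ are nonzero, as seen in the proof above, and $f=\sum_{\ell(u)=d}(\partial_uf)f_u$ by Proposition~\ref{prop:dual}(1) again.
\end{proof}

\subsection{Double polynomials}
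Let $\varepsilon\colon R[\ttt]\to\QQ[\ttt]$ be the substitution $z_i=t_i$, $p_r=0$. Consider the $\QQ[\ttt]$-linear functionals $\lambda_u=\varepsilon\,\partial_u$.

\begin{theorem}[{\cite[Thm~1.1]{IMN}}]\label{thm:existdouble}
Double Schubert polynomials exist. They are characterized by the condition $\lambda_u(\tF_w)=[u=w]$.
\end{theorem}

\begin{proof}
By~\eqref{eq:def}, $\lambda_w(\Ff_w)=1$, and the other $u$ with $\lambda_u(\Ff_w)\ne0$ are finite in number and shorter than $w$. Since the $\Ff_w$ form a basis of $R[\ttt]$ over $\QQ[\ttt]$, this triangularity shows that an element of $R[\ttt]$ is determined by the values of the $\lambda_u$ on it. It also shows that the recursion
\[
\tF_w=\Ff_w-\sum_{u\ne w}\lambda_u(\Ff_w)\,\tF_u
\]
defines homogeneous elements of degree $\ell(w)$ with $\lambda_u(\tF_w)=[u=w]$ and $\tF_{\id}=1$. Now
\[
\lambda_u(\partial_i\tF_w)=[us_i=w\text{ and }\ell(u)<\ell(w)],
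\]
which proves~\eqref{eq:def}. Next, $\varepsilon s_i^t=s_i^t\varepsilon s_i$, as one sees on the generators $z_j$, $t_j$, $p_r$. (On $p_r$, both sides give $-t_1^r$ for $i=0$, give $-t_1^r-t_2^r$ for $i=\hat1$, and vanish for ordinary $i$.) Using $s_i=1-\alpha_i\partial_i$ and $s_i^t\alpha_i(\ttt)=-\alpha_i(\ttt)$, we obtain
\[
\lambda_u(s_i^t\tF_w)=s_i^t\,\varepsilon\,(1-\alpha_i\partial_i)\,\partial_u\tF_w=[u=w]+\alpha_i(\ttt)\,[s_iu=w\text{ and }\ell(u)<\ell(w)].
\]
So $s_i^t\tF_w-\tF_w$ equals $\alpha_i(\ttt)\tF_{s_iw}$ if $\ell(s_iw)<\ell(w)$, and vanishes otherwise. This is~\eqref{eq:left}.
\end{proof}

\end{document}
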